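\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\begin{document}

\title{Probabilistic Burnside groups via classical small cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Goffer and Greenfeld: there is a finitely generated group which contains a non-abelian free subgroup and satisfies a law $x^k=1$ with probability tending to $1$, both on the balls of a Cayley graph and along every finitely supported non-degenerate random walk.

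Earlier proofs rely on versions of the Novikov--Adian or Ol'shanskii induction adapted to preserve a subgroup. From Burnside theory we use only the existence of a non-amenable group of prime exponent. The free subgroup is obtained from the classical condition $C'(1/6)$ over free products.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ \textbf{satisfies the law} $w$, where $w$ is a non-trivial element of a free group, if every substitution of elements of $G$ into $w$ gives the identity. In a finite group, a law that holds for most substitutions often holds for all of them. The model result is that a finite group in which more than $5/8$ of the pairs commute is abelian \cite{Gus}.

In an infinite group, `most' is measured along a sequence $\{\mu_n\}$ of probability measures. We say that \textbf{$G$ satisfies $x^k=1$ with probability $1$} with respect to $\{\mu_n\}$ if
$$ \lim_{n\to\infty}\mu_n\big(\{g\in G : g^k=1\}\big)=1. $$
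(The definition in \cite{ABGK,GG} asks only for the upper limit to be $1$.) Two kinds of sequences are considered.
\begin{itemize}
\item \textbf{Balls.} Given a finite generating set $S$, the measure $\mu_n$ is uniform on the set $\Ball_{G,S}(n)$ of products of at most $n$ elements of $S^{\pm1}$.
\item \textbf{Random walks.} Given a finitely supported probability measure $\nu$ which is \emph{non-degenerate}, meaning that its support generates $G$ as a semigroup, $\mu_n=\nu^{*n}$.
\end{itemize}
The work of Amir, Blachar, Gerasimova and Kozma \cite[Section~13]{ABGK} leads to the following.

\begin{question}
Must a finitely generated group that satisfies a law with probability $1$ satisfy some law identically?
\end{question}

Goffer and Greenfeld showed that the answer is negative. Our aim is a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{GG}}]\label{thm:main}
There are a positive integer $k$ and a group $G$ with a finite generating set $S$ such that:
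\begin{enumerate}
\item $x^k=1$ holds with probability $1$ with respect to the balls $\Ball_{G,S}(n)$;
\item $x^k=1$ holds with probability $1$ with respect to every finitely supported non-degenerate random walk on $G$;
\item $G$ has a non-abelian free subgroup, so no law holds in $G$.
\end{enumerate}
\end{theorem}

The background is the Burnside problem. For $m\geq2$ and large odd $n$, the free Burnside group $B(m,n)$ is infinite by Novikov and Adian \cite{NA}, and non-amenable by Adian \cite{Ad}. The proof in \cite{GG} repeats Ol'shanskii's inductive construction of this group \cite{Ol}, leaving out the relations that would affect a chosen free subgroup. It then counts the conjugates of that subgroup using graded diagrams and Coulon's growth estimate \cite{Cou}. Goffer, Greenfeld and Olshanskii \cite{GGO} develop this method further. For balls, related examples are given in \cite{GD,AB,ABM}. The argument of \cite{ABM} combines Adian's periodic products \cite{AdP}, graded diagrams over partial Burnside groups, and a growth estimate for $B(3,n)$. In each of \cite{GG,GGO,ABM}, the subgroup that violates the law survives because the Burnside induction has been carried out relative to it.

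We show that no relative theory is needed. The Burnside group can be used as it stands, with no knowledge of how it was built.

\begin{theorem}\label{thm:construction}
Let $B$ be a finitely generated non-amenable group of prime exponent $p$. For every sufficiently large integer $q$ there is a group $G$, generated by a finite set $S$ containing two elements $a,b$, such that for $k=pq$:
\begin{enumerate}
\item the proportion of $g\in\Ball_{G,S}(n)$ with $g^k\neq1$ is $O(n^22^{-n})$;
\item $\nu^{*n}(\{g: g^k\neq1\})\to0$ for every finitely supported non-degenerate $\nu$;
\item $a$ and $b$ freely generate a free subgroup of $G$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows by taking $B=B(2,673)$. Our exponents are composite, so we do not recover the refinement \cite[Theorem~1.2]{GG} that every odd $k>10^{10}$ can occur. Nor do we treat walks of infinite support, as \cite{GGO} does.

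Here is the idea. For any word $w$, the word $w^p$ traces a closed path in the Cayley graph of $B$. If $w$ is random, this path is a \emph{necklace}: it consists of a fixed number $L$ of small arcs, each meeting only its two neighbours. We define $G$ by killing the $q$-th power of every necklace. To see that $\langle a,b\rangle$ survives, we label the edges of the Cayley graph by elements of an auxiliary group. Non-trivial labels are placed only on two loops at the origin and along the spheres of radius $2^j$, and each sphere contributes a new free factor. The label of a necklace then has at most $L$ syllables, because everything an arc collects from the small spheres counts as one syllable. Small cancellation over free products does not see the size of a syllable, so the same exponent $q$ works at every scale.

Several ingredients have precedents. Studying a law through the intersections of the loops it traces in a base group, including a Burnside group, is a method of \cite{ABGK}. An edge labelling amounts to a homomorphism to a wreath product, as in the Magnus embedding \cite{Mag}, and the use of sparsely placed labels goes back to B.~H. and H.~Neumann \cite{NN}. The induction in Lemma \ref{lem:growth} is the counting method of Rosenfeld \cite{Ros}.

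Section \ref{sec:prelim} states the four classical theorems that we use. Section \ref{sec:construction} defines $G$. Section \ref{sec:labels} shows that $\langle a,b\rangle$ is free, and Section \ref{sec:law} shows that random words give necklaces and completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and paths}
Let $S$ be a finite alphabet, with a map $s\mapsto\bar s$, not necessarily injective, onto a generating set of a group $B$. Words are taken over $S^{\pm1}$ and need not be reduced. We write $|w|$ for the length of a word $w$, $\bar w$ for its value in $B$, and $\equiv$ for letter-by-letter equality.

The Cayley graph $\Gamma$ has vertex set $B$ and an edge from $x$ to $x\bar s$ for each $x\in B$ and $s\in S$. Loops and multiple edges are allowed. Traversing this edge forwards reads $s$, and traversing it backwards reads $s^{-1}$. Thus from each vertex there is exactly one path reading a given word, and any two such paths are translates of each other. The \emph{norm} $\|x\|$ is the distance from $1$ to $x$. The \emph{diameter} of a path is the largest distance in $\Gamma$ between two of its vertices.

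\subsection{Random walks}
The following is our only input from Burnside theory. A recent proof, for odd $n\geq557$, is given in \cite{CST}.

\begin{theorem}[Adian \cite{Ad}]
For $m\geq2$ and odd $n\geq665$, the free Burnside group $B(m,n)$ is non-amenable.
\end{theorem}

For a probability measure $\mu$ on $B$, let $\op{\mu}$ be the norm of convolution by $\mu$ on $\ell^2(B)$, and put $\check\mu(x)=\mu(x^{-1})$. This norm is submultiplicative, $\max_x\mu(x)\leq\op\mu\leq1$, and $\op{\check\mu*\mu}=\op\mu^2$.

\begin{theorem}[Kesten \cite{Kes}]\label{thm:kesten}
If $\mu=\check\mu$ and the support of $\mu$ generates a non-amenable subgroup, then $\op\mu<1$.
\end{theorem}

\begin{theorem}[Kingman \cite{Kin}]\label{thm:kingman}
Let $X_t$ be the product of $t$ independent elements of $B$ with a common finitely supported distribution $\mu$. Then $\|X_t\|/t$ converges almost surely to a constant, called the \emph{speed} of $\mu$.
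\end{theorem}

The next consequence is standard. We prove it because our walks need not be symmetric or lazy.

\begin{lemma}\label{lem:decay}
Let $B$ be non-amenable of exponent $p$, and let $\mu$ be a probability measure whose support is finite and generates $B$. Then $\max_x\mu^{*t}(x)=O(\theta^t)$ for some $\theta<1$, and the speed of $\mu$ is positive.
\end{lemma}

\begin{proof}
Put $\sigma=\mu^{*p}$ and fix $s\in\supp\mu$. Every element of $B$ is a product of elements of $\supp\mu$, and appending fewer than $p$ copies of $s$ makes the number of factors divisible by $p$. So $\langle\supp\sigma\rangle$ has index at most $p$ in $B$ and is non-amenable. Since $1=s^p\in\supp\sigma$, the support of $\check\sigma*\sigma$ contains that of $\sigma$. Theorem \ref{thm:kesten} gives $\op\sigma<1$, and $\mu^{*t}(x)\leq\op\sigma^{\lfloor t/p\rfloor}$ proves the first claim. Consequently $\Pr(\|X_t\|\leq ct)=O\big((2|S|+1)^{ct}\theta^t\big)$, which tends to $0$ for small $c>0$.
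\end{proof}

\subsection{Small cancellation over free products}
We follow \cite[Chapter~V, \S9]{LS}. Each element of a free product $K*C$ has a normal form $x_1\cdots x_n$, whose \emph{syllables} $x_i$ are non-trivial and lie alternately in the two factors. Its \emph{length} is $n$. An element of length $n\geq2$ is \emph{cyclically reduced} if $x_1,x_n$ lie in different factors, and \emph{weakly cyclically reduced} if $x_nx_1\neq1$. A product $uv$ is \emph{semi-reduced} if the last syllable of $u$ and the first syllable of $v$ do not cancel; they may merge.

A set $R$ of weakly cyclically reduced elements is \emph{symmetrized} if it contains all weakly cyclically reduced conjugates of its elements and of their inverses. A \emph{piece} is an element $u$ such that two distinct members of $R$ have semi-reduced forms $uv$ and $uv'$. The set $R$ satisfies $C'(1/6)$ if its members have length greater than $6$ and, whenever a member has a semi-reduced form $uv$ with $u$ a piece, it is more than six times as long as $u$.

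\begin{theorem}[{\cite[Chapter~V, Corollary~9.4]{LS}}]\label{thm:LS}
If a symmetrized set $R\subseteq K*C$ satisfies $C'(1/6)$, then $K$ and $C$ embed in $(K*C)/\langle\langle R\rangle\rangle$.
\end{theorem}

\section{The construction}\label{sec:construction}

From now on $B$ is a finitely generated non-amenable group of prime exponent $p$. Let $T$ be a finite symmetric generating set of $B$ containing $1$, and let $\tau$ be the uniform measure on $T$. By Theorem \ref{thm:kesten}, $\op\tau=(2|T|)^{-\kappa}$ for some $\kappa>0$. Choose integers $M$, $N\geq2$ and $q$, in this order, so that
\begin{equation}\label{eq:parameters}
M>\max\{20,\,20/\kappa\},\qquad (2|T|^N)^{\kappa/M}\geq4,\qquad q\geq4(pM)^2,
\end{equation}
and put
$$ d=2|T|^N,\qquad L=pM,\qquad k=pq. $$

Our alphabet $S$ is the set of $N$-tuples of elements of $T$, where $\bar s$ is the product of the entries of $s$. Fix $t\in T\setminus\{1\}$ and let $a=(1,\dots,1)$ and $b=(t,t^{-1},1,\dots,1)$, so that $\bar a=\bar b=1$. There are $d$ letters in $S^{\pm1}$, and the value of a uniformly chosen one has distribution $\tau^{*N}$. Hence a uniformly random word $w$ of length $n$ satisfies
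\begin{equation}\label{eq:flat}
\Pr(\bar w=x)\leq\op\tau^{Nn}\leq d^{-\kappa n}\qquad\text{for all }x\in B.
\end{equation}
Let $\Gamma$ be the Cayley graph of $B$ over $S$.

\begin{definition}
A \textbf{necklace} is a closed path in $\Gamma$, cut into $L$ successive subpaths called \textbf{arcs}, such that:
\begin{enumerate}[label=(N\arabic*)]
\item two different arcs share a vertex only if they are consecutive in the cyclic order;
\item the diameter of the whole path is more than $10$ times the diameter of each arc.
\end{enumerate}
\end{definition}

Let $\calR$ be the set of words read by necklaces, and define
\begin{equation}\label{eq:G}
G=\langle S\mid r^q=1\ :\ r\in\calR\rangle.
\end{equation}
Since necklaces are closed paths, $w\mapsto\bar w$ induces a surjection $G\to B$.

We distinguish elements of $G$ as follows. A \textbf{labelling} of $\Gamma$ by a group $A$ assigns mutually inverse elements of $A$ to the two directions of each edge. The \textbf{label} of a path is the ordered product of the elements met along it. The labelling need not be invariant under translations.

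\begin{lemma}\label{lem:labelling}
Suppose that $\Gamma$ is labelled so that the label $g$ of every necklace satisfies $g^q=1$. Then the label of the path from $1$ reading a word $w$ depends only on the element of $G$ represented by $w$.
\end{lemma}

\begin{proof}
Words that are equal in $G$ are related by insertions and deletions of subwords $ss^{-1}$, with $s\in S^{\pm1}$, and $r^q$, with $r\in\calR$. Translates of necklaces are necklaces. So each move inserts or deletes either a backtrack or a necklace traversed $q$ times, and both are closed paths with trivial label.
\end{proof}

\section{Labels of necklaces}\label{sec:labels}

\subsection{A tower of small cancellation quotients}

\begin{lemma}\label{lem:step}
Let $K$ be any group and let $C$ be a group satisfying $x^q=1$. There is a group $K'$ containing $K$ and $C$ with the following property. Let $g\in K'$ be a product of at most $L$ factors, each taken from $K$ or from $C$. If $g^q\neq1$, then the product of the factors from $C$ is trivial, and $g$ is conjugate to the product of the factors from $K$. (Both products are taken in the original order.)
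\end{lemma}

\begin{proof}
Call $r\in K*C$ a \emph{period} if it is cyclically reduced, its length is between $2$ and $L$, and its sequence of syllables is not a proper power of a shorter sequence. Let $R$ be the symmetrized set of all weakly cyclically reduced conjugates of $q$-th powers of periods.

A member of $R$ has normal form $x'x_2\cdots x_nx''$, where $x_1\cdots x_n$ is the $q$-th power of a period, $x''x'=x_1$, and $x''$ is omitted if it is trivial. Here $n\geq2q\geq8L^2$. The member is determined by $x'$ and the infinite periodic sequence $x_2,x_3,\dots$, since the least period of this sequence is $n/q$. Two sequences with periods at most $L$ have a common period at most $L^2$, so they coincide if their first $L^2$ terms do. Therefore distinct members of $R$ cannot agree in their first $L^2+1$ syllables. All syllables of a piece except the last are initial syllables of two distinct members, so a piece has length at most $L^2+1<8L^2/6$. Thus $R$ satisfies $C'(1/6)$, and by Theorem \ref{thm:LS} both $K$ and $C$ embed in $K'=(K*C)/\langle\langle R\rangle\rangle$.

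Now form the given product $g$ in $K*C$, where it has length at most $L$. It is conjugate to a power of a period, or into $C$, or into $K$. In the first two cases $g^q=1$ in $K'$. In the third, write $g=huh^{-1}$ with $u\in K$. The retraction $K*C\to C$ shows that the factors from $C$ multiply to $1$. The retraction $K*C\to K$ shows that the product of the factors from $K$ is conjugate to $u$, and hence to $g$.
\end{proof}

Let $E_0$ consist of the two loops of $\Gamma$ at the vertex $1$ that read $a$ and $b$. For $j\geq1$, let $E_j$ be the set of edges joining a vertex of norm $2^j-1$ to a vertex of norm $2^j$, and let $C_j$ be the free $\Z/q\Z$-module with basis $E_j$.

Let $A_0=F(a,b)$ be the free group on $a,b$. For $j\geq1$, let $A_j$ be the group given by Lemma \ref{lem:step} for $K=A_{j-1}$ and $C=C_j$. We label $\Gamma$ by $A=\bigcup_jA_j$:
\begin{itemize}
\item the two loops in $E_0$, traversed forwards, get the labels $a,b\in A_0$;
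\item an edge of $E_j$, $j\geq1$, traversed away from $1$, gets its own basis element of $C_j$;
\item all other edges get the trivial label.
\end{itemize}

\subsection{The subgroup $\langle a,b\rangle$}

\begin{proposition}\label{prop:necklace}
The label $g\in A$ of any necklace satisfies $g^q=1$.
\end{proposition}

\begin{proof}
Let $D$ be the largest diameter of an arc. By (N2) the necklace has more than one vertex, so $D\geq1$. Choose $j$ with
$$ D<2^{j-1}\leq2D. $$
An arc containing an edge of $E_i$ and an edge of $E_{i'}$, where $i'<i$, has a vertex of norm $2^i$ and a vertex of norm at most $2^{i-1}$. This forces $2^{i-1}\leq D$, so $i<j$. Hence each arc is of exactly one of the following kinds. Either it has \emph{level} $i$ for some $i\geq j$, meaning that it contains an edge of $E_i$ and no edge of any other $E_{i'}$; its label then lies in $C_i$. Or it is \emph{low}, meaning that it contains no edge of $\bigcup_{i\geq j}E_i$; its label then lies in $A_{j-1}$.

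Suppose that $g^q\neq1$. For $i\geq j-1$, let $g_i$ be the ordered product of the labels of the arcs that are low or have level at most $i$. Then $g_i=g$ for large $i$. For $i\geq j$, the element $g_i$ is a product of at most $L$ factors from $A_{i-1}$ and $C_i$. If $g_i^q\neq1$, Lemma \ref{lem:step} shows that the labels of the arcs of level $i$ multiply to $1$, and that $g_i$ is conjugate to $g_{i-1}$, so $g_{i-1}^q\neq1$. Descending to $i=j$, we obtain two facts.
\begin{enumerate}[label=(\alph*)]
\item For every edge of $E_j$, the signed number of times the necklace traverses it is divisible by $q$.
\item We have $g_{j-1}\neq1$. So the necklace contains an edge of some $E_i$ with $i<j$, and hence a vertex $x$ with $\|x\|\leq2^{j-1}$.
\end{enumerate}
By (N2), the necklace also has a vertex $y$ with $\|y\|>5D\geq2^j+D$. Cut the necklace into a path $P$ from $x$ to $y$ and a path $P'$ from $y$ to $x$.

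The path $P$ starts in the set of vertices of norm less than $2^j$ and ends outside it, and $E_j$ is the edge boundary of this set. So the signed numbers of outward traversals by $P$ of the edges of $E_j$ add up to $1$. For some $e\in E_j$ this number is not divisible by $q$, and by (a) the path $P'$ must traverse $e$ as well.

Take a traversal of $e$ by $P$ and one by $P'$, and let $\alpha,\alpha'$ be the arcs containing them. Both arcs contain the endpoint $z$ of $e$ of norm $2^j$, so by (N1) they are equal or consecutive. Together they therefore form a subpath of the necklace, viewed cyclically, which contains a step of $P$ and a step of $P'$. Such a subpath passes through $x$ or $y$. But every vertex of $\alpha$ and $\alpha'$ is within distance $D$ of $z$, whereas $\|z\|-\|x\|>D$ and $\|y\|-\|z\|>D$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:free}
The elements $a,b$ freely generate a free subgroup of $G$.
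\end{corollary}

\begin{proof}
Let $w$ be a non-empty reduced word in $a^{\pm1},b^{\pm1}$. The path from $1$ reading $w$ uses only the loops in $E_0$, so its label is the non-trivial element $w$ of $A_0\leq A$. By Proposition \ref{prop:necklace} and Lemma \ref{lem:labelling}, $w\neq1$ in $G$.
\end{proof}

\section{The law $x^k=1$ holds with probability $1$}\label{sec:law}

Let $w\equiv w_1\cdots w_M$ be a word divided into $M$ non-empty \emph{blocks}. Since $B$ has exponent $p$, the path from $1$ reading $w^p$ is closed. Cut it into the $L=pM$ arcs that read the blocks, and call the result $\Pi(w)$. By \eqref{eq:G},
\begin{equation}\label{eq:criterion}
\text{if $\Pi(w)$ is a necklace, then $w^k=1$ in $G$.}
\end{equation}
The following lemma gives (N1) for both kinds of measures. It is the only place where we need $p$ to be prime.

\begin{lemma}\label{lem:N1}
Let $w_1,\dots,w_M$ be independent random non-empty words of total length at most $n$. Suppose that $\Pr(\bar w_i=x)\leq\delta$ for all $i$ and all $x\in B$. Then $\Pi(w)$ violates \textup{(N1)} with probability at most $pM(n+1)^2\delta$.
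\end{lemma}

\begin{proof}
Suppose that two non-consecutive arcs share a vertex. Their passages through it cut $\Pi(w)$ into two closed paths, each containing a whole arc. These paths read
$$ (uv)^mu\qquad\text{and}\qquad v(uv)^{p-1-m}, $$
where $uv$ is a cyclic shift of $w$ and $0\leq m\leq p-1$.

If $m=0$, then $\bar u=1$ and $u$ contains a whole block. If $m=p-1$, the same holds for $v$. Otherwise $\bar u=(\bar u\bar v)^{-m}$ and $\bar v=(\bar u\bar v)^{m+1}$ with both exponents prime to $p$, so $\langle\bar u\rangle=\langle\bar v\rangle$; and one of $u,v$ contains a whole block, because at most two of the $M$ blocks are cut. In every case, after interchanging $u$ and $v$ if necessary, $u$ contains a block $w_i$ and $\bar u\in\langle\bar v\rangle$. Thus there are an index $i$ and a factorization
$$ w_{i+1}\cdots w_Mw_1\cdots w_{i-1}\equiv y\,v\,z\qquad\text{with}\qquad \bar z\,\bar w_i\,\bar y\in\langle\bar v\rangle. $$

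Fix $i$ and condition on all the blocks other than $w_i$. The word on the left has at most $(n+1)^2$ factorizations $yvz$, and each allows at most $p$ values of $\bar w_i$. Summing over these and over $i$ gives the bound.
\end{proof}

To pass from random words to balls, we need a lower bound on the growth of $G$.

\begin{lemma}\label{lem:growth}
We have $\#\Ball_{G,S}(n)\geq(d/2)^n$ for all $n$.
\end{lemma}

\begin{proof}
Call a word \emph{simple} if a path reading it visits no vertex twice, and let $c_n$ be the number of simple words of length $n$. Label each edge of $\Gamma$ by its own basis element in the free $\Z/q\Z$-module on the set of all edges. Lemma \ref{lem:labelling} applies to this labelling. The label of the path from $1$ reading a simple word determines the set of its edges, and hence the word. So distinct simple words are distinct in $G$, and $\#\Ball_{G,S}(n)\geq c_n$.

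As $c_0=1$, it suffices to prove $c_{n+1}\geq(d/2)c_n$, which we do by induction on $n$. If a one-letter extension of a simple word of length $n$ is not simple, it has the form $uv$, where $u$ is simple, $\bar v=1$ and $1\leq|v|\leq n+1$. For $|v|=t$ there are at most $(d/4)^t$ choices of $v$, by \eqref{eq:flat} and \eqref{eq:parameters}. By induction there are $c_{n+1-t}\leq(d/2)^{1-t}c_n$ choices of $u$. Therefore
$$ c_{n+1}\geq dc_n-\sum_{t\geq1}(d/4)^t(d/2)^{1-t}c_n=(d/2)c_n. \qedhere $$
\end{proof}

\begin{lemma}\label{lem:balls}
The proportion of $g\in\Ball_{G,S}(n)$ with $g^k\neq1$ is $O(n^22^{-n})$.
\end{lemma}

\begin{proof}
Let $w$ be a uniformly random word of large length $n$, divided into $M$ blocks of lengths $\lfloor n/M\rfloor$ or $\lceil n/M\rceil$. By Lemma \ref{lem:N1}, \eqref{eq:flat} and \eqref{eq:parameters}, condition (N1) fails for $\Pi(w)$ with probability at most
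$$ pM(n+1)^2d^{-\kappa\lfloor n/M\rfloor}=O(n^24^{-n}). $$
The arcs have diameter at most $\lceil n/M\rceil$, and the whole path has diameter at least $\|\bar w\|$. Since $M>20/\kappa$, for large $n$ condition (N2) can fail only if $\|\bar w\|\leq\kappa n/2$. As $\bar a=1$, every element of $B$ of norm at most $\kappa n/2$ is the value of a word of length exactly $\lfloor\kappa n/2\rfloor$, so there are at most $d^{\kappa n/2}$ such elements. By \eqref{eq:flat}, (N2) fails with probability at most $d^{-\kappa n/2}\leq4^{-n}$.

By \eqref{eq:criterion}, only $O(n^2(d/4)^n)$ words of length $n$ have non-trivial $k$-th power in $G$. Padding with copies of $aa^{-1}$, we can represent each element of $\Ball_{G,S}(n)$ by a word of length $n$ or $n-1$. So the ball contains $O(n^2(d/4)^n)$ elements $g$ with $g^k\neq1$, and Lemma \ref{lem:growth} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
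Let $G$ be given by \eqref{eq:G}. Item (1) is Lemma \ref{lem:balls}, and Item (3) is Corollary \ref{cor:free}.

For Item (2), let $\nu$ be finitely supported and non-degenerate. Represent each element of $\supp\nu$ by a fixed non-empty word, and let $\Lambda$ bound the lengths of these words. Then $n$ steps of the walk spell a random word $w$ of length at most $\Lambda n$, whose value in $G$ has distribution $\nu^{*n}$. Divide $w$ into $M$ independent blocks, each made of $\lfloor n/M\rfloor$ or $\lceil n/M\rceil$ steps.

The image $X_t$ of the walk in $B$ satisfies the hypotheses of Lemma \ref{lem:decay}. Let $\theta<1$ be as in that lemma, and let $\ell>0$ be the speed. By Lemma \ref{lem:N1}, $\Pi(w)$ violates (N1) with probability $O(n^2\theta^{n/M})$, which tends to $0$.

Since $M>20$, we can fix $\varepsilon>0$ with $20(\ell+\varepsilon)/M<\ell-\varepsilon$. By Theorem \ref{thm:kingman}, almost surely $\|X_t\|/t\to\ell$, and hence also $\frac1m\max_{t\leq m}\|X_t\|\to\ell$. Apply this to the whole walk and to each of the $M$ blocks, noting that the path reading a single step stays within distance $\Lambda$ of its initial vertex. With probability tending to $1$, we get that $\|\bar w\|\geq(\ell-\varepsilon)n$ and that every arc stays within distance $(\ell+\varepsilon)n/M$ of its initial vertex. In that event every arc has diameter at most
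$$ 2(\ell+\varepsilon)n/M<\|\bar w\|/10, $$
so (N2) holds. Thus $\Pi(w)$ is a necklace with probability tending to $1$, and Item (2) follows from \eqref{eq:criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AdP} S. I. Adian, \emph{Periodic products of groups}, Proc. Steklov Inst. Math. \textbf{142} (1979), 1--19.

\bibitem{Ad} S. I. Adian, \emph{Random walks on free periodic groups}, Math. USSR-Izv. \textbf{21} (1983), no.~3, 425--434.

\bibitem{ABGK} G. Amir, G. Blachar, M. Gerasimova and G. Kozma, \emph{Probabilistic laws on infinite groups}, arXiv:2304.09144.

\bibitem{AB} V. S. Atabekyan and A. A. Bayramyan, \emph{Probabilistic identities in $n$-torsion groups}, J. Contemp. Math. Anal. \textbf{59} (2024), no.~6, 455--459.

\bibitem{ABM} V. S. Atabekyan, A. A. Bayramyan and V. H. Mikaelian, \emph{A continuum of non-isomorphic 3-generator groups with probabilistic law $x^n=1$}, arXiv:2504.20591.

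\bibitem{CST} A. Cascioli, S. Shepherd and K. Tent, \emph{A new proof of nonamenability for free Burnside groups of odd exponent}, arXiv:2611.16826.

\bibitem{Cou} R. Coulon, \emph{Growth of periodic quotients of hyperbolic groups}, Algebr. Geom. Topol. \textbf{13} (2013), 3111--3133.

\bibitem{GD} G. G. Gevorgyan and V. G. Dilanyan, \emph{Almost identities in groups}, Proc. Yerevan State Univ. Phys. Math. Sci. \textbf{58} (2024), no.~1, 8--12.

\bibitem{GG} G. Goffer and B. Greenfeld, \emph{Probabilistic Burnside groups}, arXiv:2306.11204.

\bibitem{GGO} G. Goffer, B. Greenfeld and A. Yu. Olshanskii, \emph{Asymptotic Burnside laws}, arXiv:2409.09630.

\bibitem{Gus} W. H. Gustafson, \emph{What is the probability that two group elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959), 146--156.

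\bibitem{Kin} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mag} W. Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939), 764--768.

\bibitem{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{NA} P. S. Novikov and S. I. Adian, \emph{Infinite periodic groups I--III}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968).

\bibitem{Ol} A. Yu. Ol'shanskii, \emph{Geometry of Defining Relations in Groups}, Kluwer, 1991.

\bibitem{Ros} M. Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), no.~3; arXiv:2006.09094.

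\end{thebibliography}

\end{document}
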